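\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Factorization of Darboux transformations: a short proof]{A short proof of the factorization of Darboux transformations for operators $\partial_x\partial_y+a\partial_x+b\partial_y+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
A Darboux transformation from an operator $L$ to an operator $L_1$ is given by an intertwining relation $NL=L_1M$. For $L=\dx\dy+a\dx+b\dy+c$, Shemyakova proved that such a transformation is a composition of first-order Wronskian type and Laplace transformations, assuming that the Laplace chain of $L$ is sufficiently long.

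We give a short, self-contained proof based on division with remainder and a comparison of leading coefficients. It needs no assumption on the Laplace chain, and it splits a transformation of bi-degree $(d_1,d_2)$ into exactly $d_1+d_2$ elementary factors.
\end{abstract}

\maketitle

\section{Introduction}

Darboux transformations are differential substitutions that carry the solutions of one linear differential equation to solutions of another equation of the same kind. They come from the classical theory of surfaces~\cite{Darboux} and are now a standard tool in integrable systems~\cite{MS}.

The basic example is the operator $L=\dx^2+u$ on the line. An eigenfunction $\psi$, called the seed, gives $M=\dx-\psi_x\psi^{-1}$, and $ML=L_1M$ holds with $L_1=L+2(\ln\psi)_{xx}$. On the line, every transformation defined by a relation $ML=L_1M$ is an iteration of such first-order steps~\cite{AMS}. The same is true for non-degenerate operators on the superline~\cite{HSV}.

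For the operators in two variables
\begin{equation}\label{eq:L}
L=\dx\dy+a\dx+b\dy+c\,,
\end{equation}
one uses the more general relation
\begin{equation}\label{eq:int}
NL=L_1M\,,
\end{equation}
where $L_1$ is again of the form~\eqref{eq:L} and $M$ is taken modulo left multiples of $L$. Seeds $\psi\in\ker L$ still give first-order transformations, said to be of Wronskian type. There are also the two Laplace transformations, given by $X=\dx+b$ and $Y=\dy+a$. Iterating these produces the Laplace chain of $L$, which ends in a given direction when it reaches a factorizable operator.

\begin{quote}
\textit{Problem: decompose an arbitrary transformation~\eqref{eq:int} of an operator~\eqref{eq:L} into first-order Wronskian type and Laplace transformations.}
\end{quote}

Modulo $L$, one can remove the mixed derivatives from $M$. The degrees $(d_1,d_2)$ of the result in $\dx$ and $\dy$ form the bi-degree. E.~Shemyakova described the transformations with $d_1+d_2=1$ in~\cite{Sh12} and those with $d_1+d_2=2$ in~\cite{Sh13}. In~\cite{Sh20} she solved the problem for every bi-degree, under the hypothesis that the Laplace chain of $L$ extends at least $d_2$ steps to the right or at least $d_1$ steps to the left.

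Her proof has four parts. First, $M$ is moved along the Laplace chain until it becomes an ordinary differential operator; the hypothesis is used here. Second, if $\ker L\cap\ker M\neq\{0\}$, a Wronskian type factor is split off, with the help of explicit formulas for its coefficients. Third, if $\ker L\cap\ker M=\{0\}$, a Laplace factor is found by constructing special bases of $\ker M$ and $\ker N$ over the functions of $y$ and solving an auxiliary differential system. Fourth, factorizable operators are covered by the separate paper~\cite{Sh14}. S.~Smirnov~\cite{Smirnov} adapted this scheme to discrete and semi-discrete operators with an infinite Laplace chain. We know of no other proof, and of none that avoids the hypothesis on the chain.

The present paper gives a shorter proof, valid for every $L$. As in~\cite{Sh20}, one factor is removed at a time, but the cases are divided differently. We ask whether $X$ belongs to the left ideal generated by $L$ and $M$. If it does not, then $L$ and $M$ have a common solution $\psi$ with $X(\psi)\neq0$. This inequality lets us divide $M$ by $\dx-\psi_x\psi^{-1}$ modulo $L$, even when $M$ contains $\dy$. If it does, then leading coefficients show that $M$ is already an ordinary operator divisible by $X$. The reduction along the chain, the coefficient formulas and the special bases are therefore not needed, and factorizable operators take a few lines.

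Several ingredients are borrowed. The equivalence relation, the bi-degree and the inductive scheme are from~\cite{Sh13,Sh20}, and the scheme has a one-dimensional model in~\cite{AMS,HSV}. The common form~\eqref{eq:quasi}, \eqref{eq:dress} of the two kinds of first-order transformation is due to D.~Hobby and Shemyakova~\cite{HS}. Lemma~\ref{lem:seed} is an instance of the standard correspondence between left ideals and solutions of linear systems; for a related categorical view of Laplace transformations, see S.~Tsarev~\cite{Tsarev}. All the statements we use are proved below.

Sec.~\ref{sec:types} fixes the definitions. Sec.~\ref{sec:fac} contains the whole proof and ends with the main statement, Theorem~\ref{thm:main}. The Appendix, on which the proof does not depend, lists the equations that have to be solvable in the coefficient field.

\section{Darboux transformations and their elementary types}\label{sec:types}

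Let $K$ be a field of characteristic zero with commuting derivations $\dx,\dy$. We call its elements functions. As in~\cite{Sh20,Smirnov}, we take $K$ to be \emph{differentially closed}: a finite system of polynomial differential equations and inequations over $K$ has a solution in $K$ whenever it has one in some differential field extension. (In~\cite{Sh20} one may assume instead that $K$ contains solutions of the equations that arise in the argument. The Appendix covers this convention.)

The ring of operators $\D=K[\dx,\dy]$ has no zero divisors. Juxtaposition denotes the product in $\D$, and $P(\psi)$ denotes the result of applying $P$ to a function $\psi$.

\begin{definition}[\cite{Sh13,Sh20}]
Let $L$ and $L_1$ be of the form~\eqref{eq:L}. A \emph{Darboux transformation} $(M,N)\colon L\to L_1$ is a pair of operators with $NL=L_1M$, where $(M,N)$ is identified with $(M+AL,\,N+L_1A)$ for every $A\in\D$. It is \emph{nonzero} if $M\notin\D L$. The \emph{composition} of $(M_0,N_0)\colon L\to L_0$ and $(M',N')\colon L_0\to L_1$ is $(M'M_0,\,N'N_0)$.
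\end{definition}

A nonzero function $g$ defines the \emph{gauge transformation} $(g,g)\colon L\to gLg^{-1}$. For the source operator $L$ we always write
\[
X=\dx+b\,,\qquad Y=\dy+a\,,\qquad L=YX-k=XY-h\,,
\]
where $k=b_y+ab-c$ and $h=a_x+ab-c$ are the Laplace invariants.

\begin{definition}
A Darboux transformation $(M_0,N_0)\colon L\to L_0$ is \emph{elementary in the $x$-direction} if it is of one of the following two types.
\begin{enumerate}
\item \emph{Wronskian type:} $M_0=\dx-\psi_x\psi^{-1}$, where $0\neq\psi\in\ker L$.
\item \emph{Laplace transformation:} $M_0=X$ and $k\neq0$.
\end{enumerate}
Exchanging $x$ with $y$, and hence $X$ with $Y$ and $k$ with $h$, gives the transformations that are \emph{elementary in the $y$-direction}.
\end{definition}

\section{Factorization for $L=\dx\dy+a\dx+b\dy+c$}\label{sec:fac}

\subsection{Division of Darboux transformations}

The first lemma reduces the factorization of a transformation to that of the operator $M$.

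\begin{lemma}\label{lem:div}
Let $M_0=\dx+m$ with $m\in K$, and suppose that
\begin{equation}\label{eq:quasi}
L=YM_0+tZ\,,
\end{equation}
where $t$ is a nonzero function and $Z\in K[\dy]$ is a nonzero operator of order at most one that commutes with $M_0$. Then every Darboux transformation $(M'M_0,N)\colon L\to L_1$ is a composition of Darboux transformations $(M_0,N_0)\colon L\to L_0$ and $(M',N')\colon L_0\to L_1$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:dress}
N_0=tM_0t^{-1}\,,\qquad L_0=N_0Y+tZ\,.
\end{equation}
Then $L_0$ has the form~\eqref{eq:L}, and $N_0L=N_0YM_0+tM_0Z=L_0M_0$. Since $N_0$ is $\dx$ plus a function, we can write $N=N'N_0+R$ with $R\in K[\dy]$. Substituting this into $NL=L_1M'M_0$ gives
\[
RtZ=(L_1M'-N'L_0-RY)\,M_0\,.
\]
The left side does not contain $\dx$, whereas every nonzero multiple of $M_0$ does. So both sides vanish, and therefore $R=0$ and $N'L_0=L_1M'$.
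\end{proof}

\subsection{Standard representatives and leading coefficients}\label{sec:std}

Call an operator \emph{standard} if it has no mixed derivatives, that is, if it lies in $K[\dx]+K[\dy]$. Subtracting $f\dx^{i-1}\dy^{j-1}L$ replaces a mixed term $f\dx^i\dy^j$ by terms of lower order. On the other hand, every nonzero element of $\D L$ has a mixed term of top order. Hence each operator is congruent modulo $\D L$ to exactly one standard operator, and the same holds with $L_1$ in place of $L$.

In particular, a nonzero Darboux transformation has a unique representative $(M,N)$ with $M$ standard. Its \emph{bi-degree} $(d_1,d_2)$ is the pair of degrees of this $M$ in $\dx$ and in $\dy$.

Write a nonzero operator as $P=\sum_{i\le n}P_i\dx^i$ with $P_i\in K[\dy]$ and $P_n\neq0$, and put $\ell_x(P)=P_n$. Define $\ell_y(P)\in K[\dx]$ symmetrically. By the Leibniz rule, degrees add under multiplication, and
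\[
\ell_x(PQ)=\ell_x(P)\,\ell_x(Q)\,,\qquad \ell_y(PQ)=\ell_y(P)\,\ell_y(Q)\,.
\]
We have $\ell_x(L)=Y$ and $\ell_y(L)=X$. If $P$ is standard and contains $\dx$, then $\ell_x(P)$ is a function; likewise for $\dy$ and $\ell_y$.

In the next two subsections, $(M,N)\colon L\to L_1$ is a Darboux transformation with $M$ standard, of bi-degree $(d_1,d_2)$ with $d_1\geq1$, and
\[
I=\D L+\D M\,.
\]

\subsection{The case $X\notin I$: a factor given by a seed solution}

\begin{lemma}\label{lem:seed}
If $X\notin I$, there is $\psi\in K$ with $L(\psi)=M(\psi)=0$ and $X(\psi)\neq0$.
\end{lemma}

\begin{proof}
The left $\D$-module $V=\D/I$ is a vector space over $K$. Its symmetric algebra is a polynomial ring over $K$, in which $V$ is the space of linear forms. The actions of $\dx$ and $\dy$ on $K$ and on $V$ extend by the Leibniz rule to derivations of this ring and of its field of fractions. These derivations commute, because they commute on $K$ and on $V$. If $u\in V$ is the class of $1$, then $P(u)$ is the class of $P$ for every $P\in\D$. Thus $L(u)=M(u)=0$ and $X(u)\neq0$. As $K$ is differentially closed, this system has a solution in $K$.
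\end{proof}

\begin{proposition}\label{prop:out}
If $X\notin I$, then $(M,N)$ is an elementary transformation in the $x$-direction followed by a nonzero transformation of bi-degree $(d_1-1,d_2)$.
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:seed} and put
\[
M_0=\dx-\psi_x\psi^{-1}\,,\qquad Z=\dy-\psi_y\psi^{-1}\,,\qquad t=b+\psi_x\psi^{-1}\,.
\]
Then $t=X(\psi)/\psi\neq0$, and $M_0=\psi\dx\psi^{-1}$ commutes with $Z=\psi\dy\psi^{-1}$. The operator $L-YM_0-tZ$ is a function and annihilates $\psi$, so it is zero. Thus~\eqref{eq:quasi} holds.

Divide the part of $M$ in $K[\dx]$ by $M_0$, and the remaining part by $Z$. This gives
\[
M=PM_0+QZ+r\,,
\]
where $r\in K$, the operator $P\in K[\dx]$ has order $d_1-1$, and $Q\in K[\dy]$ has order $d_2-1$ (with $Q=0$ if $d_2=0$). Applying both sides to $\psi$ shows that $r=0$. By~\eqref{eq:quasi},
\[
M-Qt^{-1}L=M'M_0\,,\qquad\text{where}\quad M'=P-Qt^{-1}Y\,.
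\]
Since $Qt^{-1}Y\in K[\dy]$, the operator $M'$ is standard. It is nonzero, with degrees $(d_1-1,d_2)$. Now apply Lemma~\ref{lem:div} to the representative $(M'M_0,\,N-L_1Qt^{-1})$ of the given transformation. The first factor is of Wronskian type.
\end{proof}

\subsection{The case $X\in I$: a factor given by $\dx+b$}

\begin{lemma}\label{lem:key}
If $X\in I$, then $M=M'X$ for some $M'\in K[\dx]$.
\end{lemma}

\begin{proof}
Choose $P,S\in\D$ with
\begin{equation}\label{eq:key}
PM=SL+X\,.
\end{equation}
Since $L_1M=NL$, we may subtract any $AL_1$ from $P$ if we subtract $AN$ from $S$. So we can take $P$ to be standard.

Suppose that $P$ contains $\dx$. Then $PM$ has degree at least two in $\dx$. Hence $SL=PM-X$ is nonzero, and $\ell_x(S)\,Y=\ell_x(P)\,\ell_x(M)$. This is impossible, because the right side is a function. Therefore $P\in K[\dy]$.

The right side of~\eqref{eq:key} is nonzero, and its $\ell_y$ equals $\ell_y(S)X$ if $S\neq0$ and $X$ if $S=0$. Thus $P\neq0$, and since $\ell_y(P)$ is a function, $\ell_y(M)\in K[\dx]X$. In particular, $\ell_y(M)$ is not a function. As $M$ is standard, it cannot contain $\dy$, and so $M=\ell_y(M)\in K[\dx]X$.
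\end{proof}

\begin{proposition}\label{prop:in}
If $X\in I$, then $(M,N)$ is an elementary transformation in the $x$-direction followed by a nonzero transformation of bi-degree $(d_1-1,d_2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, $d_2=0$ and $M=M'X$, where $M'\in K[\dx]$ has order $d_1-1$.

If $k\neq0$, apply Lemma~\ref{lem:div} with $M_0=X$, $t=-k$ and $Z=1$. The first factor is a Laplace transformation.

Let $k=0$, so that $L=YX$. Comparing degrees in $NL=L_1M$ shows that $N$ lies in $K[\dx]$ and has order $d_1\geq1$. Choose $\varphi\neq0$ with $N(\varphi)=0$. Then $N=N'N_0$ with $N_0=\dx-\varphi_x\varphi^{-1}$, because the remainder is a function annihilating $\varphi$. For $L_0=N_0Y$ we have $N_0L=L_0X$. It follows that $N'L_0X=NL=L_1M'X$, and hence $N'L_0=L_1M'$. Thus $(M,N)$ is the composition of $(X,N_0)$ and $(M',N')$. The first factor is of Wronskian type: any $\psi\neq0$ with $X(\psi)=0$ lies in $\ker L$ and gives $X=\dx-\psi_x\psi^{-1}$.
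\end{proof}

\subsection{The factorization theorem}

\begin{theorem}\label{thm:main}
Let $L=\dx\dy+a\dx+b\dy+c$ with arbitrary $a,b,c\in K$. Every nonzero Darboux transformation of $L$, of bi-degree $(d_1,d_2)$, is a composition of $d_1$ elementary transformations in the $x$-direction and $d_2$ elementary transformations in the $y$-direction, followed by a gauge transformation.
\end{theorem}

\begin{proof}
Take $M$ standard and use induction on $d_1+d_2$. If $d_1=d_2=0$, then $M$ is a nonzero function $g$. The principal symbols in $NL=L_1g$ give $N=g$, so this is a gauge transformation. Otherwise, by the symmetry between $x$ and $y$, we may assume that $d_1\geq1$. Proposition~\ref{prop:out} or Proposition~\ref{prop:in} then splits off one elementary factor in the $x$-direction, and the induction hypothesis applies to the other factor.
\end{proof}

This contains the main theorem of~\cite{Sh20}, which assumes in addition that the Laplace chain is long enough. The zero transformation has no bi-degree and is outside both statements. The gauge factor appears only because our elementary operators are monic. It is implicit in~\cite{Sh20} and explicit in~\cite[Theorem~4]{Smirnov}. When $d_1+d_2\geq1$, it amounts to multiplying the last elementary factor by a function.

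\begin{example}
Let $L=L_1=\dx\dy$ and $M=N=\dx+\dy$. The bi-degree is $(1,1)$ and $h=k=0$, so the hypothesis of~\cite{Sh20} fails. The function $s=x-y$ satisfies $L(s)=M(s)=0$ and $X(s)=1$. With this seed, Proposition~\ref{prop:out} gives
\[
M-sL=-s\,(\dy-s^{-1})(\dx-s^{-1})\,,\qquad L_0=\dx\dy+s^{-1}\dy+s^{-2}\,.
\]
The factor $\dy-s^{-1}$ is also of Wronskian type, with seed $s^{-1}\in\ker L_0$.
\end{example}

\section*{Appendix}

We show that Theorem~\ref{thm:main} needs only two properties of $K$, both concerning linear equations.
\begin{enumerate}
\item[(a)] Every operator of positive order in $K[\dx]$ or $K[\dy]$ annihilates a nonzero function.
\item[(b)] If $F$ and $G$ are $n\times n$ matrices over $K$ with $F_y+FG=G_x+GF$, then the system $w_x=Fw$, $w_y=Gw$ has $n$ solutions in $K^n$ that are linearly independent over $K$.
\end{enumerate}
For analytic coefficients, these hold locally by the existence theorem for linear ordinary equations and by the Frobenius theorem.

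Equations were solved only in Proposition~\ref{prop:in}, where (a) suffices, and in Lemma~\ref{lem:seed}. The proof of Proposition~\ref{prop:in} applies whenever $M\in K[\dx]X$. So it remains to obtain the seed $\psi$ from (b) when $M\notin K[\dx]X$. In this case $X\notin I$, by Lemma~\ref{lem:key}.

First we check that $V=\D/I$ is finite-dimensional. The reduction of Sec.~\ref{sec:std} raises neither the degree in $\dx$ nor the degree in $\dy$. For $i\geq1$, the standard form $\dx^iM-SL$ of $\dx^iM$ therefore has degree at most $d_2$ in $\dy$. Its degree in $\dx$ is exactly $d_1+i$, since otherwise the function $\ell_x(M)$ would equal $\ell_x(S)Y$. Similarly, for $j\geq1$, the standard form of $\dy^jM$ has degree at most $d_1$ in $\dx$. Its degree in $\dy$ is exactly $d_2+j$, since otherwise $\ell_y(M)\in K[\dx]X$, which forces $M\in K[\dx]X$ as in Lemma~\ref{lem:key}. All these standard forms lie in $I$. Hence $V$ is spanned by the classes of $\dx^i$ for $0\le i\le d_1$ and of $\dy^j$ for $1\le j\le d_2$.

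Let $v=(v_1,\dots,v_n)^{T}$ be a basis of $V$, and define $F,G$ by $\dx v=Fv$ and $\dy v=Gv$. Since $\dx$ and $\dy$ commute, $F_y+FG=G_x+GF$. Each solution $w$ of the system in (b) defines a $\D$-linear map $\lambda\colon V\to K$ by $v_i\mapsto w_i$, and by (b) these maps span the dual space of $V$. The class of $X$ is nonzero, so some such $\lambda$ does not vanish on it. The value $\psi$ of this $\lambda$ on the class of $1$ satisfies $L(\psi)=M(\psi)=0$ and $X(\psi)\neq0$.

\end{document}
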